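\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
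\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\Tc}{\mathcal{T}^{\mathrm{F}}_{\mathrm{c}}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[K-theory of product systems]{On the K-theory of product systems and the failure of Pimsner's theorem over quasi-lattice orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the K-theory of the Fock C*-algebra of a product system with independent cores, when the ambient group satisfies the Baum--Connes conjecture with coefficients.
This extends Pimsner's theorem to compactly aligned product systems over right LCM semigroups.
For regular systems over quasi-lattice orders in torsion-free groups of this kind, we obtain a spectral sequence for the covariance algebra that replaces Pimsner's six-term sequence.
We then show that both results are false over general quasi-lattice orders, by constructing one whose Toeplitz algebra has a $K_0$-group of infinite rank.
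For Nica's universal algebra we give a counterexample with seven generators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pimsner's theorems}

Much of the usefulness of a C*-correspondence $X$ over a C*-algebra $A$ comes from two theorems of Pimsner \cite{Pim97}, brought to their final form by Katsura \cite{Kat04}.
The first says that the inclusion of $A$ in the Toeplitz algebra is an isomorphism in K-theory.
The second is a six-term sequence for the K-theory of the Cuntz--Pimsner algebra.

Following Nica \cite{Nic92}, Fowler \cite{Fow02} replaced the tensor powers of one correspondence by a product system $X=\{X_p\}_{p\in P}$ over a submonoid $P$ of a group $G$.
The right analogues of Pimsner's algebras are now known.
On the Toeplitz side there are the Fock algebra $\T_\la(X)$ and its universal version $\Tc(X)$.
Kakariadis and Paraskevas \cite{KP24} described their relations through the cores $\BK_\Bx$ attached to the constructible ideals $\Bx$ of $P$; see also Katsoulis, Laca and Sehnem \cite{KLS24}.
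On the Cuntz side there is the reduced covariance algebra $A\times_{X,\la}P$ \cite{DKKLL22, Seh19, Seh22}.
It commutes with reduced crossed products by discrete generalised gauge actions \cite{KP24}, and this Hao--Ng problem has been pursued further in \cite{DT25, DT26, MS26, Par26}.
Nuclearity and exactness are studied in \cite{KP26, KLS24}.

Far less is known about K-theory.
For $P=\bZ_+^k$ one can iterate Pimsner's construction, as was done by Fletcher \cite{Fle18}, and homotopy invariance results appear in \cite{FGS19, HS25}.
For general semigroups the known formulas concern one-dimensional fibres or actions by automorphisms.
They go back to Cuntz, Echterhoff and Li \cite{CEL13}, and were extended by Li \cite{Li22}.

Our first result allows arbitrary fibres.
We say that $X$ has \emph{independent cores} if the spaces $\BK_\Bx$ are linearly independent in $\T_\la(X)$.
This is automatic for Fowler's product systems over right LCM semigroups.
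Let $\Y$ be the set of $G$-translates of the non-empty constructible ideals.
To each $\By\in\Y$ we attach in (\ref{eq:Ay}) an explicit C*-algebra $\A_\By$, on which the stabiliser $G_\By$ acts.

\medskip
\noindent{\bf Theorem A.} \emph{(Theorem \ref{T:fock} and Corollary \ref{C:lcm})
Suppose that $G$ satisfies the Baum--Connes conjecture with coefficients.
If $X$ is a product system over $P\subseteq G$ with independent cores, then
\[
K_*(\T_\la(X))\simeq\bigoplus_{[\By]\in G\backslash\Y}K_*(\A_\By\rtimes_\la G_\By).
\]
If $P$ is right LCM and $X$ is compactly aligned, then the fibres over the units of $P$ generate a C*-algebra whose inclusion in $\T_\la(X)$ is an isomorphism in K-theory.
In particular $K_*(\T_\la(X))\simeq K_*(A)$ when $P$ has no non-trivial units.}
\medskip

For the second theorem of Pimsner, let $X$ be regular, so that $P$ acts on $K_*(A)$ through the classes $[X_p]\in KK(A,A)$.
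It turns out that the semigroup enters through a single module, namely the integer-valued functions on the boundary $\partial\Omega$ of its Nica spectrum.

\medskip
\noindent{\bf Theorem B.} \emph{(Theorem \ref{T:cov})
Let $(G,P)$ be quasi-lattice ordered, where $G$ is torsion-free and satisfies the Baum--Connes conjecture with coefficients.
For every regular product system $X$ over $P$ there is a convergent spectral sequence
\[
E^2_{i,j}=\Tor_i^{\bZ[P]}\big(K_j(A),C(\partial\Omega,\bZ)\big)\Longrightarrow K_{i+j}(A\times_{X,\la}P).
\]}

For $P=\bZ_+$ the two non-zero columns are the cokernel and the kernel of $1-[X_1]$.
By the Hao--Ng theorem of \cite{KP24}, Theorem B also applies to crossed products by generalised gauge actions of arbitrary countable groups.

\subsection{The failure of Pimsner's theorems}

Pimsner's own proof is an explicit homotopy on the Fock space, and $\T_\la(X)$ does not depend on $G$.
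So it is natural to ask whether the Baum--Connes hypothesis is an artefact of the method.
The question already arises for the fibres $X_p=\bC$, where it asks whether the Toeplitz algebra $\ca_\la(P)$ of every quasi-lattice order has the K-theory of $\bC$.
This formula, and its version for semigroups with units, have been proved under a range of hypotheses \cite{BLS18, CEL13, Li22, LOS21, Mil24}.
To our knowledge no quasi-lattice order violating it was known.
We show that the answer is negative.

\medskip
\noindent{\bf Theorem C.} \emph{(Theorems \ref{T:reduced} and \ref{T:full})
\begin{enumerate}
\item There is a countable torsion-free quasi-lattice ordered group $(G,P)$ such that $K_0(\ca_\la(P))$ has infinite rank.
The conclusions of Theorems A and B both fail for the product system over $P$ with fibres $\bC$.
\item There is a quasi-lattice ordered group $(G,P)$, with $P$ directed and generated by seven elements, such that Nica's universal algebra $\ca(G,P)$ has $C(\bT)$ as a direct summand.
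In particular $K_1(\ca(G,P))\neq0$.
\end{enumerate}}
\medskip

Let us indicate the origin of the methods.
The proof of Theorem A follows the going-down strategy of \cite{CEL13, Li22}, with the diagonal projections replaced by noncommutative cores.
The fibring over the Nica spectrum in Theorem B is related to the groupoid models of \cite{HS25, RRS17}.
For Theorem C(i) we use the spectral projection of an expander, an idea from the work of Higson, Lafforgue and Skandalis \cite{HLS02}, inside Osajda's version \cite{Osa20} of Gromov's groups.
Those counterexamples use coefficient algebras chosen for the purpose, whereas here the algebra is dictated by the order.
The new points are to place the projection in the algebra of a semilattice with trivial stabilisers, and to carry its class into a quasi-lattice order.
Theorem C(ii) rests on Kazhdan's property (T).

Section \ref{S:pre} collects notation and the results that we quote.
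Sections \ref{S:fock} and \ref{S:cov} contain the proofs of Theorems A and B.
The counterexamples are constructed in Section \ref{S:fail}.

\section{Preliminaries}\label{S:pre}

Groups are countable and discrete, and product systems have separable fibres.
Tensor products of C*-algebras are minimal, $[E]$ denotes the closed linear span of $E$, and $e_{i,j}$ denotes a matrix unit.
Throughout, $P$ is a submonoid of a group $G$, and $P^*:=P\cap P^{-1}$.

\subsection{Product systems}

We use the setting of \cite{KP24}.
A \emph{product system} over $P$ is a family $\{X_p\}_{p\in P}$ of closed spaces of operators on one Hilbert space, such that $A:=X_e$ is a C*-algebra, $X_pX_q\subseteq X_{pq}$ and $X_p^*X_{pq}\subseteq X_q$.
Each $\xi\in X_p$ acts on the Hilbert $A$-module $\F X=\bigoplus_{r\in P}X_r$ by left multiplication $\la(\xi)$, and these operators generate $\T_\la(X)$.
This algebra carries a normal coaction of $G$, with spectral subspaces $[\T_\la(X)]_g$.
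The full C*-algebra of the resulting Fell bundle is $\Tc(X)$.

The reduced covariance algebra $A\times_{X,\la}P$ is an equivariant quotient of $\T_\la(X)$ that contains $A$ and has a normal coaction.
It is \emph{co-universal}: every quotient of $\T_\la(X)$ that is faithful on $A$ and inherits the coaction maps canonically onto it \cite{DKKLL22, Seh22}.

A \emph{word} is a formal product $w_n\cdots w_1$ of letters $\la(\xi)$ and $\la(\xi)^*$.
For $\xi\in X_p$ these letters have degrees $p$ and $p^{-1}$.
If $w_i$ has degree $\ga_i$, then the word has \emph{degree} $\ga_n\cdots\ga_1$ and \emph{domain}
\[
\{r\in P\mid \ga_i\cdots\ga_1r\in P\text{ for }i=1,\dots,n\}.
\]
The domains, together with $\emptyset$, form the family $\J$ of constructible ideals.
Let $\BK^\ga_\Bx\subseteq\T_\la(X)$ be the closed linear span of the words of degree $\ga$ and domain $\Bx$; it is $(0)$ if there are none.
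The \emph{cores} are the spaces $\BK_\Bx:=\BK^e_\Bx$.
With translates taken in $G$, the definitions give
\begin{equation}\label{eq:rules}
\BK^\ga_\Bx\cdot\BK^{\ga'}_{\Bx'}\subseteq\BK^{\ga\ga'}_{\Bx'\cap\ga'^{-1}\Bx}
\quad\text{and}\quad
(\BK^\ga_\Bx)^*=\BK^{\ga^{-1}}_{\ga\Bx}.
\end{equation}
By \cite[Propositions 2.3 and 2.4], an element $b\in\BK_\Bx^\ga$ vanishes on $X_r$ for $r\notin\Bx$, while
\begin{equation}\label{eq:act}
b\xi\in X_{\ga r}\quad\text{and}\quad b\la(\xi)=\la(b\xi)\quad\text{for } r\in\Bx,\ \xi\in X_r.
\end{equation}
In particular $\BK^\ga_\emptyset=(0)$.

We call $X$ a \emph{Fowler system} if $[X_pX_q]=X_{pq}$ for all $p,q\in P$.
It is \emph{regular} if, in addition, $A$ acts on each $X_p$ faithfully and by compact operators.
The monoid $P$ is \emph{right LCM} if every non-empty member of $\J$ has the form $qP$.
Compact alignment of a Fowler system over such a monoid is discussed in \cite[Subsection 3.2]{KP24}.
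We only need that it holds for regular systems, and that it implies $\BK_{qP}=[\la(X_q)\la(X_q)^*]$.

\begin{proposition}\label{P:lcm}
A Fowler system $X$ over a right LCM monoid $P$ has independent cores.
If it is compactly aligned, then $\BK^{pq^{-1}}_{qP}=[\la(X_p)\la(X_q)^*]$ for all $p,q\in P$.
\end{proposition}

\begin{proof}
Suppose that $\sum_ib_i=0$, where $0\neq b_i\in\BK_{p_iP}$, the ideals $p_iP$ are distinct, and $p_1P$ is maximal among them.
Then $p_1\notin p_iP$ for $i\neq1$, so $b_1X_{p_1}=(0)$.
By (\ref{eq:act}), $b_1$ vanishes on $X_{p_1r}=[X_{p_1}X_r]$ for all $r\in P$.
Hence $b_1=0$, a contradiction.

Now let $X$ be compactly aligned and $b\in\BK^{pq^{-1}}_{qP}$.
Then $b^*b$ lies in the C*-algebra $[\la(X_q)\la(X_q)^*]$.
Using an approximate unit and (\ref{eq:act}) we get
$b\in[b\la(X_q)\la(X_q)^*]\subseteq[\la(X_p)\la(X_q)^*]$.
The other inclusion holds by definition.
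\end{proof}

\subsection{Duality}

We realise the crossed product of $\T_\la(X)$ by its coaction as
\[
\A:=\big[\,b\otimes e_{g,h}\mid g,h\in G,\ b\in[\T_\la(X)]_{g^{-1}h}\,\big]\subseteq\T_\la(X)\otimes\K(\ell^2G).
\]
The dual action is $s\cdot(b\otimes e_{g,h})=b\otimes e_{sg,sh}$.
By Katayama duality, the map
\begin{equation}\label{eq:corner}
\T_\la(X)\to\A\rtimes_\la G;\quad b\mapsto(b\otimes e_{e,g})u_g\quad\text{for } b\in[\T_\la(X)]_g,
\end{equation}
is an isomorphism onto the full corner defined by $1\otimes e_{e,e}$.
The corresponding corner of the full crossed product $\A\rtimes G$ is $\Tc(X)$; see \cite{EKQ04}.
The same construction applies to any normal coaction, and in particular to $A\times_{X,\la}P$.

\subsection{K-theory of crossed products}

Let $\mu_B\colon K_*^{\rm top}(G;B)\to K_*(B\rtimes_\la G)$ be the assembly map.
The group $G$ satisfies the \emph{Baum--Connes conjecture with coefficients} if $\mu_B$ is bijective for every separable $G$-algebra $B$.
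For any $G$, it is bijective when $B$ is induced from the trivial subgroup.
We use the following theorems.

\begin{itemize}
\item[(K1)] An equivariant $*$-homomorphism that induces an isomorphism on $K_*(\,\cdot\rtimes H)$ for all finite subgroups $H\subseteq G$ induces an isomorphism on $K^{\rm top}_*(G;\cdot\,)$ \cite{CEO04}, \cite[Proposition 2.1]{ELPW10}.
\item[(K2)] If $G$ has the Haagerup property, then $\mu_B$ and $K_*(B\rtimes G)\to K_*(B\rtimes_\la G)$ are bijective for all $B$ \cite{HK01}.
\item[(K3)] If $G$ is torsion-free, then there is a spectral sequence with $E^2_{i,j}=H_i(G,K_j(B))$ that converges to $K^{\rm top}_{i+j}(G;B)$ \cite{Kas88, Mey08}.
\item[(K4)] Let $G=H*\mathbb{F}$ with $\mathbb{F}$ free, and let $B$ be a $G$-algebra with $K_*(B)=0$. Then $K_*(B\rtimes_\la H)\simeq K_*(B\rtimes_\la G)$.
\end{itemize}
Item (K4) is Pimsner's exact sequence \cite{Pim86} for a graph of groups with one vertex group $H$ and trivial edge groups.

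\subsection{Ordered sets}

A \emph{conditional semilattice} is a countable partially ordered set $L$ in which any two elements with a common upper bound have a least one, denoted by $x\vee y$.
Let $\chi_x\in\ell^\infty(L)$ be the characteristic function of $\{y\in L\mid y\geq x\}$.
These projections are linearly independent, and $\chi_x\chi_y$ equals $\chi_{x\vee y}$ or $0$.
We write $D_L$ for their closed linear span.

Order $G$ by $g\leq h$ if $g^{-1}h\in P$.
The pair $(G,P)$ is \emph{quasi-lattice ordered} if $P^*=\{e\}$ and $G$ is a conditional semilattice; this is equivalent to Nica's definition \cite{CL02}.
Then $P$ is right LCM.
For the fibres $X_p=\bC$, the algebras $\T_\la(X)$ and $\Tc(X)$ are Nica's $\ca_\la(P)$ and $\ca(G,P)$.
The first is the full corner $\chi_e(D_G\rtimes_\la G)\chi_e$ \cite{CEL13}.
When $G=P^{-1}P$, the second is $\chi_e(D_G\rtimes G)\chi_e$ \cite{Lac00, LR96}.

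\section{The K-theory of Fock algebras}\label{S:fock}

\subsection{A grading by constructible ideals}

Set $\Y:=\{g\Bx\mid g\in G,\ \emptyset\neq\Bx\in\J\}$.
For $\By\subseteq G$ define
\begin{equation}\label{eq:Ay}
\A_\By:=\big[\,b\otimes e_{g,h}\mid g,h\in G,\ b\in\BK^{g^{-1}h}_{h^{-1}\By}\,\big]\subseteq\A.
\end{equation}
Note that $\A_\By=(0)$ for $\By\notin\Y$, and that the $\A_\By$ span a dense subspace of $\A$.

\begin{proposition}\label{P:grading}
Let $X$ be a product system over $P$.
Each $\A_\By$ is a C*-algebra, and
\[
s\cdot\A_\By=\A_{s\By}\quad\text{and}\quad\A_\By\A_\Bz\subseteq\A_{\By\cap\Bz}.
\]
If $X$ has independent cores, then the $\A_\By$ are linearly independent.
\end{proposition}

\begin{proof}
Equivariance is clear. By (\ref{eq:rules}) we have
\[
\BK^{g^{-1}h}_{h^{-1}\By}\cdot\BK^{h^{-1}l}_{l^{-1}\Bz}\subseteq\BK^{g^{-1}l}_{l^{-1}(\By\cap\Bz)}
\quad\text{and}\quad
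\big(\BK^{g^{-1}h}_{h^{-1}\By}\big)^*=\BK^{h^{-1}g}_{g^{-1}\By},
\]
which gives the other algebraic claims.

For independence we pass to matrix entries.
It suffices to show that, for fixed $\ga$, the spaces $\BK^\ga_\Bx$ are independent.
Suppose that $\sum_ib_i=0$, where $0\neq b_i\in\BK^\ga_{\Bx_i}$, the $\Bx_i$ are distinct, and $\Bx_1$ is maximal among them.
Then $\sum_ib_1^*b_i=0$ with $b_1^*b_i\in\BK_{\Bx_1\cap\Bx_i}$, and $\Bx_1\cap\Bx_i\neq\Bx_1$ for $i\neq1$.
Independence of the cores forces $b_1^*b_1=0$, a contradiction.
\end{proof}

Let $\C:=\bigoplus_{\By\in\Y}\A_\By$ be the $c_0$-direct sum.
Consider the $G$-equivariant $*$-homomorphism
\[
\Phi\colon\C\to\A\otimes\K(\ell^2\Y);\quad a\mapsto a\otimes e_{\By,\By}\quad\text{for }a\in\A_\By.
\]

\begin{proposition}\label{P:finite}
Let $X$ be a product system over $P$ with independent cores.
Then $\Phi$ induces an isomorphism on $K_*(\,\cdot\rtimes H)$ for every finite subgroup $H$ of $G$.
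\end{proposition}

\begin{proof}
Call a finite set $F\subseteq\Y$ \emph{admissible} if it is $H$-invariant and contains every intersection of two of its members that lies in $\Y$.
Every finite subset of $\Y$ lies in an admissible one: take its $H$-translates, and then all intersections of these that belong to $\Y$.
Set $\A_F:=\sum_{\By\in F}\A_\By$ and $\C_F:=\bigoplus_{\By\in F}\A_\By$.
By continuity of K-theory it suffices to prove that $\A_F$ is a C*-algebra, and that $\Phi\colon\C_F\to\A_F\otimes\K(\ell^2\Y)$ induces an isomorphism on $K_*(\,\cdot\rtimes H)$.
We use induction on $|F|$, starting from $F=\emptyset$.

Let $O\subseteq F$ be the $H$-orbit of a maximal member, and let $F':=F\setminus O$.
For $\By,\Bz\in F$ we have $\By\cap\Bz\in O$ only if $\By=\Bz\in O$.
Thus $F'$ is admissible, and the C*-algebra $\A_{F'}$ is an ideal of $\overline{\A_F}$.
Moreover, summation defines a $*$-homomorphism
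\[
\C_O:=\bigoplus_{\By\in O}\A_\By\to\overline{\A_F}/\A_{F'}.
\]
It has dense range, and it is injective by Proposition \ref{P:grading}.
So it is an isomorphism, and $\A_F$ is closed.

Consequently $\Phi$ is a morphism from the extension $0\to\C_{F'}\to\C_F\to\C_O\to0$ to the extension $0\to\A_{F'}\to\A_F\to\C_O\to0$ tensored by $\K(\ell^2\Y)$.
On the quotients it is an isomorphism onto the full corner defined by the $H$-invariant multiplier $\sum_{\By\in O}1_{\A_\By}\otimes e_{\By,\By}$.
The five lemma completes the induction.
\end{proof}

\begin{theorem}\label{T:fock}
Let $X$ be a product system over $P\subseteq G$ with independent cores.
If $G$ satisfies the Baum--Connes conjecture with coefficients, then the inclusions $\A_\By\rtimes_\la G_\By\subseteq\A\rtimes_\la G$ induce an isomorphism
\[
\bigoplus_{[\By]\in G\backslash\Y}K_*(\A_\By\rtimes_\la G_\By)\longrightarrow K_*(\A\rtimes_\la G)\simeq K_*(\T_\la(X)).
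\]
If $G$ has the Haagerup property, then this is also the K-theory of $\Tc(X)$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:finite} and (K1), the map $\Phi$ is an isomorphism on $K^{\rm top}_*(G;\cdot\,)$, and hence on $K_*(\,\cdot\rtimes_\la G)$.
The algebra $\C$ is the direct sum over $G\backslash\Y$ of the algebras induced from the $G_\By$-algebras $\A_\By$.
So $\bigoplus_{[\By]}\A_\By\rtimes_\la G_\By$ is a full corner of $\C\rtimes_\la G$.
If $\rho$ is the permutation representation on $\ell^2\Y$, then $(a\otimes k)u_g\mapsto au_g\otimes k\rho_g$ defines an isomorphism
\[
(\A\otimes\K(\ell^2\Y))\rtimes_\la G\simeq(\A\rtimes_\la G)\otimes\K(\ell^2\Y).
\]
Under it, $\Phi\rtimes_\la G$ sends $c\in\A_\By\rtimes_\la G_\By$ to $c\otimes e_{\By,\By}$.
This proves the first claim, and the second follows from (K2).
\end{proof}

\subsection{Right LCM semigroups}

In the compactly aligned case the formula reduces to Pimsner's.

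\begin{corollary}\label{C:lcm}
Let $X$ be a compactly aligned Fowler system over a right LCM monoid $P\subseteq G$.
\begin{enumerate}
\item If $G$ satisfies the Baum--Connes conjecture with coefficients, then the inclusion $\ca(\la(X_p)\mid p\in P^*)\subseteq\T_\la(X)$ is an isomorphism in K-theory.
\item If $P^*=\{e\}$ and $G$ is arbitrary, then $K_*(A)\simeq K_*^{\rm top}(G;\A)$, and the map $K_*(A)\to K_*(\T_\la(X))$ is identified with $\mu_\A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\Y=\{gP\mid g\in G\}$ is one orbit, and the stabiliser of $P$ is $P^*$.
By Proposition \ref{P:lcm},
\begin{equation}\label{eq:AP}
\A_P=\big[\,\la(X_p)\la(X_q)^*\otimes e_{p^{-1},q^{-1}}\mid p,q\in P\,\big]\simeq\K(\F X).
\end{equation}
The corner of $\A_P$ defined by $1\otimes e_{e,e}$ is $A$, and it is full.
Hence this projection also defines a full corner of $\A_P\rtimes_\la P^*$.
That corner is spanned by the spaces $(\la(X_p)\otimes e_{e,p})u_p$ for $p\in P^*$.
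It is therefore the image of $\ca(\la(X_p)\mid p\in P^*)$ under (\ref{eq:corner}), and (i) follows.

If $P^*=\{e\}$, then $\C$ is induced from the trivial subgroup.
So $K_*^{\rm top}(G;\C)\simeq K_*(\C\rtimes_\la G)\simeq K_*(A)$.
Item (ii) now follows from Proposition \ref{P:finite}, (K1) and the naturality of $\mu$.
\end{proof}

\begin{remark}
Compact alignment cannot be omitted.
Let $E=\ell^2$ and $P=\bZ_+^2$, and set $X_p=E^{\otimes|p|}$ with concatenation as the product, where $|p|=p_1+p_2$.
A word with domain $q+P$ and degree $p-q$ follows a path from $q$ to $p$ in $P$ that touches both axes.
If $j$ is the minimum of $|\cdot|$ on the path, then the word acts on $X_q$ as $\theta\otimes1_{E^{\otimes j}}$, with $\theta$ of rank at most one.
Every such $\theta$ and every $j\leq\min\{|p|,|q|\}$ occur.
Hence $\A_P$ is the closed span of the algebras
\[
\K_j:=\K\Big(\bigoplus_{|p|\geq j}E^{\otimes(|p|-j)}\Big)\otimes1_{E^{\otimes j}}\quad\text{for } j\geq0.
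\]
The sums $\K_0+\dots+\K_j$ are ideals with successive quotients $\K(\ell^2)$.
By Theorem \ref{T:fock}, the group $K_0(\T_\la(X))$ is free of infinite rank, although $A=\bC$.
\end{remark}

\section{The K-theory of covariance algebras}\label{S:cov}

In this section $(G,P)$ is quasi-lattice ordered and $X$ is regular.

\subsection{The boundary}

The spectrum $\wO$ of $D_G$ consists of the non-empty, directed, downward closed subsets of $G$, and $\chi_g$ is the characteristic function of $U_g:=\{\omega\mid g\in\omega\}$.
The \emph{principal} points $\{g\mid g\leq h\}$ are dense.
Let $\partial\wO$ be the closure of the set of maximal points.
Then $\Omega:=U_e$ is the Nica spectrum, and $\partial\Omega:=\Omega\cap\partial\wO$ is its boundary \cite{CL07}.

We regard $C(\partial\Omega,\bZ)$ as a left $\bZ[P]$-module, where $p$ translates a function to $U_p\cap\partial\wO$ and extends it by zero.
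We regard $K_j(A)$ as a right $\bZ[P]$-module by $m\cdot p:=m\otimes_A[X_p]$.

The module $\F X\otimes\ell^2G$ is the direct sum of the copies
\[
\F_h:=\bigoplus_{r\in P}X_r\otimes\delta_{hr^{-1}}\quad\text{for } h\in G
\]
of $\F X$, and each of them reduces $\A$.
Let $f\in D_G$ act on $\F_h$ as the scalar $f(h)$.
By (\ref{eq:AP}), restriction to $\F_g$ identifies $\A_{gP}$ with $\K(\F X)$.
The element corresponding to $T\in\K(\F X)$ acts as $T\otimes1_{X_p}$ on $\F_{gp}$, and as zero on $\F_h$ for $h\not\geq g$.
Regularity says that $T\mapsto T\otimes1_{X_p}$ is an injective endomorphism of $\K(\F X)$.
Therefore we have injective $*$-homomorphisms
\begin{equation}\label{eq:connect}
\A_{gP}\to\A_{gpP};\quad a\mapsto a\chi_{gp},
\end{equation}
which induce $m\mapsto m\cdot p$ on $K_*(\K(\F X))=K_*(A)$.
In particular $\A$ is a $C_0(\wO)$-algebra.
We set
\[
\I_\partial:=[C_0(\wO\setminus\partial\wO)\A]\quad\text{and}\quad\partial\A:=\A/\I_\partial.
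\]

Let $F\subseteq G$ be finite and closed under the joins that exist.
For $g\in F$ let $V_{g,F}$ be the compact open set of those $\omega$ for which $g$ is the largest element of $\omega\cap F$.
Each $U_g$ with $g\in F$ is the disjoint union of the $V_{h,F}$ with $g\leq h\in F$.
Hence
\[
\sum_{g\in F}\A_{gP}=\bigoplus_{g\in F}\A_{gP}1_{V_{g,F}}.
\]
Every non-empty open subset of $U_g$ contains a principal point.
As (\ref{eq:connect}) is isometric, an element $a\in\A_{gP}$ thus has norm $\|a\|$ in every fibre over $U_g$.
Let $F^\partial$ be the set of $g\in F$ for which $V_{g,F}$ meets $\partial\wO$.
We conclude that
\begin{equation}\label{eq:limit}
\partial\A=\varinjlim_F\ \bigoplus_{g\in F^\partial}\A_{gP}.
\end{equation}
For $F\subseteq F'$, the summand at $g$ is sent by (\ref{eq:connect}) into the summands at those $h$ with $V_{h,F'}\subseteq V_{g,F}$.

\begin{proposition}\label{P:boundary}
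Let $X$ be a regular product system over a quasi-lattice order $(G,P)$.
Then $\partial\A$ is the crossed product of $A\times_{X,\la}P$ by its coaction.
Consequently $A\times_{X,\la}P$ is a full corner of $\partial\A\rtimes_\la G$.
\end{proposition}

\begin{proof}
Let $\I$ be the kernel of the canonical map $\A\to(A\times_{X,\la}P)\otimes\K(\ell^2G)$.
It is $G$-invariant and meets $A\otimes e_{e,e}$ trivially.
We must show that $\I=\I_\partial$.

The image of $\T_\la(X)$ in $\partial\A\rtimes_\la G$ carries the dual coaction, and it contains $A$ faithfully by (\ref{eq:limit}).
By co-universality it maps onto $A\times_{X,\la}P$.
So $b\otimes e_{e,g}\in\I_\partial$ implies $b\otimes e_{e,g}\in\I$.
The translates of such elements span a dense subspace of $\I_\partial$, and thus $\I_\partial\subseteq\I$.

Suppose that the inclusion is proper.
By (\ref{eq:limit}), the ideal $\I$ contains $a1_V$ for some $0\neq a\in\A_{gP}$ and $V=V_{g,F}$ with $g\in F^\partial$.
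Choose a maximal point $\omega\in V$.
Each $l\in F\setminus\omega$ has no common upper bound with some element of $\omega$, since otherwise the joins of $l$ with the elements of $\omega$ would generate a larger point.
Choose $h\in\omega$ above $g$ and above these finitely many elements of $\omega$.
Then $U_h\subseteq V$, and so $0\neq a\chi_h\in\I\cap\A_{hP}$.
By invariance $\I\cap\A_P\neq(0)$.
Therefore $\I$ meets the full corner $A\otimes e_{e,e}$ of $\A_P$, a contradiction.
\end{proof}

\subsection{The spectral sequence}

It remains to compute the homology of $G$ with coefficients in $K_*(\partial\A)$.

\begin{theorem}\label{T:cov}
Let $X$ be a regular product system over a quasi-lattice order $(G,P)$.
If $G$ is torsion-free and satisfies the Baum--Connes conjecture with coefficients, then there is a convergent spectral sequence
\[
E^2_{i,j}=\Tor_i^{\bZ[P]}\big(K_j(A),C(\partial\Omega,\bZ)\big)\Longrightarrow K_{i+j}(A\times_{X,\la}P).
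\]
\end{theorem}

\begin{proof}
For a right $\bZ[P]$-module $M$ set
\[
\Psi(M):=\varinjlim_F\ \bigoplus_{g\in F^\partial}M.
\]
Here an element $m$ at $g$ is sent to $m\cdot(g^{-1}h)$ at each $h\in F'^\partial$ with $V_{h,F'}\subseteq V_{g,F}$.
The group $G$ acts by translating the indices.
Thus $\Psi$ is an exact functor to $G$-modules that preserves direct sums, and (\ref{eq:limit}) gives $K_j(\partial\A)=\Psi(K_j(A))$.
By Proposition \ref{P:boundary} and (K3), it suffices to show that
\begin{equation}\label{eq:tor}
H_i(G,\Psi(M))\simeq\Tor_i^{\bZ[P]}(M,C(\partial\Omega,\bZ)).
\end{equation}

First take $M=\bZ[P]$.
Send the basis element $p$ at $g\in F^\partial$ to the characteristic function of $V_{g,F}\cap\partial\wO$, placed in the summand $l=gp^{-1}$ of
\[
N:=\bigoplus_{l\in G}C(U_l\cap\partial\wO,\bZ).
\]
These maps are injective, equivariant, and compatible with the connecting maps.
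If $l\in F$, then the sets $V_{g,F}$ with $g\geq l$ partition $U_l$, and these partitions eventually refine any given clopen partition.
Hence $\Psi(\bZ[P])\simeq N$.

The module $N$ is induced from the trivial subgroup.
So its higher homology vanishes, and its coinvariants are $C(\partial\Omega,\bZ)$.
Left multiplication by $r\in P$ on $\bZ[P]$ induces extension by zero from the summand $l$ to the summand $lr^{-1}$.
On the coinvariants this is the given action of $r$.
Therefore $\Psi$ takes a free resolution $R_\bullet$ of $M$ to a resolution of $\Psi(M)$ by acyclic modules, whose complex of coinvariants is $R_\bullet\otimes_{\bZ[P]}C(\partial\Omega,\bZ)$.
This proves (\ref{eq:tor}).
\end{proof}

If $P$ is directed, then $\partial\Omega$ is a point and $E^2$ is the homology of $P$ with coefficients in $K_*(A)$.
At the other extreme we recover a sequence of Pimsner's form.
The hypotheses below hold for the finitely generated right-angled Artin monoids that are not direct products \cite{CL07}.

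\begin{corollary}
In the setting of Theorem \ref{T:cov}, suppose that $P$ is generated by a finite set $S\not\ni e$, and that $\partial\Omega$ consists of all the non-principal points of $\Omega$.
Set $\nu:=\sum_T(-1)^{|T|}[X_{\vee T}]$, where $T$ runs over the subsets of $S$ with an upper bound and $\vee\emptyset=e$.
Then there are exact sequences
\[
0\to\coker\big(\nu|_{K_j(A)}\big)\to K_j(A\times_{X,\la}P)\to\ker\big(\nu|_{K_{j-1}(A)}\big)\to0.
\]
\end{corollary}

\begin{proof}
The map $p\mapsto\chi_p$ identifies $\bZ[P]$ with $C(\Omega,\bZ)$.
The characteristic function of the principal point at $e$ is $\prod_{s\in S}(\chi_e-\chi_s)=\sum_T(-1)^{|T|}\chi_{\vee T}$.
Its $P$-translates form a basis of the kernel of $C(\Omega,\bZ)\to C(\partial\Omega,\bZ)$.
So $C(\partial\Omega,\bZ)$ has a free resolution of length one, and the only non-zero columns of $E^2$ are the cokernel and the kernel of $\nu$.
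\end{proof}

\begin{corollary}
In the setting of Theorem \ref{T:cov}, let a countable group $\fH$ act on $X$ by a generalised gauge action.
Then there is a convergent spectral sequence
\[
\Tor_i^{\bZ[P]}\big(K_j(A\rtimes_\la\fH),C(\partial\Omega,\bZ)\big)\Longrightarrow K_{i+j}\big((A\times_{X,\la}P)\rtimes_\la\fH\big).
\]
\end{corollary}

\begin{proof}
The Fowler system $X\rtimes_\la\fH$ is regular, because $\K(X_p\rtimes_\la\fH)\simeq\K(X_p)\rtimes_\la\fH$ and reduced crossed products preserve injectivity.
Its reduced covariance algebra is $(A\times_{X,\la}P)\rtimes_\la\fH$ by \cite[Theorem B]{KP24}.
\end{proof}

\section{The failure of Pimsner's theorems}\label{S:fail}

For a group $H$ acting by order automorphisms on a conditional semilattice $L$, set
\[
Q(H,L):=K_0(D_L\rtimes_\la H)\big/\big\langle[\chi_x]\mid x\in L\big\rangle.
\]
If $(G,P)$ is quasi-lattice ordered, then $Q(G,G)\simeq K_0(\ca_\la(P))/\bZ[1]$.

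\subsection{From semilattices to quasi-lattice orders}\label{Ss:glue}

Suppose that $H$ acts freely on $L$.
Let $\mathbb{F}$ be the free group on generators $t_v$ for $v\in H\backslash L$, and set $G:=H*\mathbb{F}$.
By choosing orbit representatives we identify the $H$-set $L$ with $\bigsqcup_vHt_v\subseteq G$.
We call the translates $gL$, for $gH\in G/H$, the \emph{blocks}.
Each block inherits an order from $L$.
Let $\leq$ be the transitive relation on $G$ generated by these orders.
It is left invariant, and we set $P:=\{g\in G\mid e\leq g\}$.
This is the universal monoid of a category; see Wehrung \cite{Weh18} for divisibility in such monoids.

\begin{proposition}\label{P:glue}
Let a group $H$ act freely on a conditional semilattice $L$, and let $(G,P)$ be as above.
Then $(G,P)$ is quasi-lattice ordered, and there is a surjection
\[
K_0(\ca_\la(P))/\bZ[1]\to Q(H,L).
\]
\end{proposition}

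\begin{proof}
\emph{Step 1: the order.}
Form the bipartite graph that joins each point of $G$ to the blocks containing it.
The blocks through $x$ are the $xt_v^{-1}L$, one for each $v$.
Thus a non-backtracking path of positive length from a point $x$ to a point $y$ gives
\[
x^{-1}y=(t_{v_1}^{-1}h_1t_{w_1})\cdots(t_{v_n}^{-1}h_nt_{w_n}),
\]
where $h_i\in H$, $w_i\neq v_{i+1}$, and $v_i\neq w_i$ whenever $h_i=e$.
No cancellation occurs in this product, so $x\neq y$.
Hence the graph is a forest.

We record a geodesic by its sequence of points $x_0,\dots,x_n$.
In a shortest increasing chain from $g$ to $g'$, consecutive points and consecutive blocks are distinct, so the chain is the geodesic.
Therefore $g\leq g'$ if and only if the geodesic from $g$ to $g'$ exists and is increasing.
In particular $\leq$ is a partial order that restricts to the given one on each block.

\emph{Step 2: joins.}
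Suppose that $g$ and $g'$ have a common upper bound, and let $g=x_0,\dots,x_n=g'$ be the geodesic.
Let $i$ be largest with $x_0<\dots<x_i$, and let $j$ be smallest with $x_j>\dots>x_n$.
Then $i\leq j$.
Let $z$ be any common upper bound, and consider the vertex of the geodesic nearest to $z$.

If it is a point $x_m$, then the geodesics from $g$ and $g'$ to $z$ pass through $x_m$.
So $j\leq m\leq i$, which gives $x_i=x_j\leq z$.
Otherwise it is the block between some $x_m$ and $x_{m+1}$, and both geodesics pass through a third point $z'$ of this block.
Then $m\leq i\leq j\leq m+1$ and $x_m,x_{m+1}\leq z'\leq z$.

In both cases $j\leq i+1$, the points $x_i$ and $x_j$ have a join within a block, and this join is below $z$.
It is above $g$ and $g'$, and it does not depend on $z$.
So it is $g\vee g'$, and $(G,P)$ is quasi-lattice ordered.
We also see that two elements of $L$ have a join in $G$ exactly when they have one in $L$, and that the two joins agree.

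\emph{Step 3: a retraction.}
By Step 2, the rule $\chi_x\mapsto\chi_x$ for $x\in L$ defines an $H$-equivariant $*$-homomorphism $D_L\to D_G$.
Suppose that $g\in G$ is below some element of $L$, and let $x$ be the point of $L$ nearest to $g$.
Every geodesic from $g$ to a point of $L$ passes through $x$, and so $gP\cap L=\{y\in L\mid y\geq x\}$.
Thus restriction of functions to $L$ sends every $\chi_g$ to some $\chi_x$ or to $0$.
It defines an $H$-equivariant left inverse $D_G\to D_L$ of the previous map, and hence a surjection $Q(H,G)\to Q(H,L)$.

\emph{Step 4: passing from $H$ to $G$.}
Consider the $G$-equivariant $*$-homomorphism
\[
\phi\colon c_0(G)\to D_G\otimes\K(\ell^2G);\quad\delta_g\mapsto\chi_g\otimes e_{g,g}.
\]
The algebra $D_G$ is AF, and the classes $[\chi_g]$ form a basis of $K_0(D_G)$.
So $\phi$ is an isomorphism in K-theory, and its mapping cone $B$ satisfies $K_*(B)=0$.

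Let $\Gamma$ be $H$ or $G$.
Then $B\rtimes_\la\Gamma$ is the mapping cone of $\phi\rtimes_\la\Gamma$.
The group $K_1(c_0(G)\rtimes_\la\Gamma)$ vanishes, and $K_0(c_0(G)\rtimes_\la\Gamma)$ is generated by the classes $[\delta_g]$.
The exact sequence of the cone therefore gives $K_1(B\rtimes_\la\Gamma)\simeq Q(\Gamma,G)$.
By (K4) we get $Q(G,G)\simeq Q(H,G)$, and Step 3 finishes the proof.
\end{proof}

\subsection{Expanders}

The next statement assembles known results from graphical small cancellation theory.
A subset of a group with a generating set $S$ is regarded as an induced subgraph of the Cayley graph, whose edges are $\{g,gs\}$ for $s\in S$.

\begin{proposition}\label{P:osajda}
There exist an integer $d\geq3$, a torsion-free group $H$ with a finite symmetric generating set $S\not\ni e$, and finite sets $\Theta_1,\Theta_2,\ldots\subseteq H$ such that:
\begin{enumerate}
\item each $\Theta_n$ is a connected $d$-regular graph whose adjacency eigenvalues other than $d$ are at most $2\sqrt{d-1}$;
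\item $g\Theta_m\cap h\Theta_n$ is a forest whenever $(g,m)\neq(h,n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Ramanujan graphs of \cite{LPS88} of a fixed degree $d$ satisfy (i).
Their girth tends to infinity, and their diameter is bounded by a constant multiple of the girth.
By Osajda's theorem \cite{Osa20}, a subsequence $(\Theta_n)$ has a $C'(1/8)$ labelling by a finite alphabet.
This means that the labelling is reduced, and that the word on a simple path in $\Theta_n$ of length at least $\operatorname{girth}(\Theta_n)/8$ appears on no other path in $\bigsqcup_m\Theta_m$.

Let $H$ be generated by the labels that occur, with the words on closed paths as relators.
It has an aspherical presentation \cite{Gru15}, and so it is torsion-free.
Each $\Theta_n$ embeds isometrically in the labelled Cayley graph, with convex image \cite[Lemma 2.15]{GS18}.
In particular this graph has no loops or double edges, and the images are induced subgraphs.
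If $(g,m)\neq(h,n)$, then the word on a cycle in $g\Theta_m\cap h\Theta_n$ would appear in two different places, contrary to the $C'(1/8)$ condition.
\end{proof}

Let $L_0$ consist of the singletons of $H$ and the non-empty intersections of one or more translates $g\Theta_n$, ordered by inclusion.
It is a family of finite sets that is closed under non-empty intersections, so it is a conditional semilattice.
The group $H$ acts freely on $L_0$, because it is torsion-free.
Every element of $L_0$ is either a translate of some $\Theta_n$ or a forest with degrees at most $d$.
This dichotomy provides the spectral gap below.

\begin{proposition}\label{P:ghost}
The group $Q(H,L_0)$ contains an element of infinite order.
\end{proposition}

\begin{proof}
For $x\in L_0$, evaluation at $x$ induces the representation $\pi_x$ of $D_{L_0}\rtimes_\la H$ on $\ell^2H$ given by
\[
\pi_x(f)\delta_g=f(g^{-1}x)\delta_g\quad\text{and}\quad\pi_x(u_s)\delta_g=\delta_{gs^{-1}}.
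\]
The direct sum of these representations is faithful.
The projection $\pi_x(\chi_y)$ has range $\ell^2\{g\mid gy\subseteq x\}$, which is finite-dimensional.
Hence $\pi_x$ takes values in the compact operators, and it induces a homomorphism
\[
r_x\colon K_0(D_{L_0}\rtimes_\la H)\to\bZ\quad\text{with}\quad r_x[\chi_y]=|\{g\in H\mid gy\subseteq x\}|.
\]

Consider the selfadjoint element $a:=\sum_{s\in S}\chi_{\{e\}}u_s\chi_{\{e\}}$.
The operator $\pi_x(a)$ is the adjacency matrix of the graph $x$.
If $x$ is a forest, then it embeds in the $d$-regular tree, and so $\|\pi_x(a)\|\leq2\sqrt{d-1}$.
By Proposition \ref{P:osajda}(i), the spectrum of $a$ therefore lies in $[-d,2\sqrt{d-1}]\cup\{d\}$.
Since $2\sqrt{d-1}<d$, the spectral projection $\varpi$ of $a$ at $d$ belongs to $D_{L_0}\rtimes_\la H$.
It satisfies
\[
r_x[\varpi]=0\ \text{ for every forest } x\in L_0,\quad\text{and}\quad r_{\Theta_n}[\varpi]=1\ \text{ for every } n.
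\]

Suppose that $m[\varpi]=\sum_{y\in Y}c_y[\chi_y]$, where $Y\subseteq L_0$ is finite.
As $[\chi_{gy}]=[\chi_y]$, we may assume that the members of $Y$ lie in distinct orbits and that all $c_y\neq0$.
If $Y$ contains forests, choose one, say $x$, of least cardinality.
Any $y\in Y$ with a translate inside $x$ is a forest with $|y|\leq|x|$, and hence $y=x$.
Applying $r_x$ gives $0=c_x$, a contradiction.

So $Y$ consists of translates of finitely many of the $\Theta_n$.
Choose an index $N$ that does not occur.
By Proposition \ref{P:osajda}(ii), no member of $Y$ has a translate inside $\Theta_N$.
Applying $r_{\Theta_N}$ gives $m=0$.
\end{proof}

\begin{theorem}\label{T:reduced}
There is a countable torsion-free quasi-lattice ordered group $(G,P)$ such that $K_0(\ca_\la(P))$ has infinite rank and $\partial\Omega=\Omega$.
The conclusions of Corollary \ref{C:lcm}(i) and Theorem \ref{T:cov} fail for the product system over $P$ with fibres $\bC$.
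\end{theorem}

\begin{proof}
Let $L$ be the disjoint union of countably many mutually incomparable copies of $L_0$.
Then $Q(H,L)$ is an infinite direct sum of copies of $Q(H,L_0)$, and it has infinite rank by Proposition \ref{P:ghost}.
Let $(G,P)$ be the associated order from Subsection \ref{Ss:glue}.
The group $G=H*\mathbb{F}$ is torsion-free, and $K_0(\ca_\la(P))$ has infinite rank by Proposition \ref{P:glue}.

A neighbourhood of the principal point at $e$ contains a set $U_e\setminus(U_{p_1}\cup\dots\cup U_{p_k})$ with all $p_l>e$.
There are infinitely many blocks in which $e$ is not maximal.
Choose one that is not the first block on the geodesic from $e$ to any $p_l$, and choose $p>e$ in it.
The geodesic from $p$ to $p_l$ goes down to $e$ and then up.
By Step 2 of Proposition \ref{P:glue}, the elements $p$ and $p_l$ have no common upper bound.
So the neighbourhood contains $U_p$, and hence a maximal point.
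By invariance and the density of the principal points we get $\partial\wO=\wO$.

Proposition \ref{P:boundary} now shows that the reduced covariance algebra is $\ca_\la(P)$ itself.
Since $C(\partial\Omega,\bZ)\simeq\bZ[P]$ is free, the spectral sequence of Theorem \ref{T:cov} would give $K_0(\ca_\la(P))\simeq\bZ$, as would Corollary \ref{C:lcm}(i).
\end{proof}

\subsection{The universal algebra}

The monoid of Theorem \ref{T:reduced} is not finitely generated, and we do not know whether a finitely generated example exists.
For the universal algebra there is a small one.

\begin{theorem}\label{T:full}
There is a quasi-lattice ordered group $(G,P)$, such that $G$ is a lattice and $P$ is generated by seven elements, for which $C(\bT)$ is a direct summand of $\ca(G,P)$.
\end{theorem}

\begin{proof}
Let $\Bbbk$ be the field of Laurent series in $t$ over the field with two elements, and let $\mathfrak{o}$ be its ring of power series.
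Let $L$ be the set of free $\mathfrak{o}$-submodules of rank three in $\Bbbk^3$, ordered by inclusion.
Sums and intersections make $L$ a lattice.
Cartwright, Mantero, Steger and Zappa \cite{CMSZ93} constructed a subgroup $\Gamma\subseteq\mathrm{PGL}_3(\Bbbk)$ that acts simply transitively on the homothety classes in $L$.
It is discrete and cocompact, so it has property (T) \cite{BHV08}.

Let $G$ be the preimage of $\Gamma$ in $\mathrm{GL}_3(\Bbbk)/\mathfrak{o}^\times$.
It acts simply transitively on $L$.
We identify $G$ with $L$ by $g\mapsto g\mathfrak{o}^3$, and let $P$ be the positive cone.
Each $M\in L$ is covered by exactly seven elements, corresponding to the lines in $t^{-1}M/M$.
Since intervals in $L$ have finite length, $P$ is generated by seven elements.
The length relative to $\mathfrak{o}^3$ defines an epimorphism $\deg\colon G\to\bZ$.
Its kernel $G_0$ embeds in $\Gamma$ with index three, so it is infinite and has property (T).

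Let $z\in\ca(G_0)$ be the Kazhdan projection, which acts in every unitary representation as the projection onto the invariant vectors.
We view it as a multiplier of $D_G\rtimes G$, and claim that
\begin{equation}\label{eq:kazhdan}
\chi_Mz=z\quad\text{for all } M\in L.
\end{equation}
Let $\xi$ be a $G_0$-invariant unit vector in a non-degenerate representation of $D_G\rtimes G$.
Then $\langle\chi_M\xi,\xi\rangle$ depends only on $n=\deg M$; call it $m_n\in[0,1]$.
An element $M'\supseteq M$ of $L$ equals $M$ exactly when $M'\cap t^{-1}M=M$.
So M\"obius inversion over the subspaces of $t^{-1}M/M$ gives
\[
1_{\{M\}}=\sum_{M\subseteq N\subseteq t^{-1}M}c_{\dim(N/M)}\,\chi_N\in D_G,\quad\text{where }(c_0,c_1,c_2,c_3)=(1,-1,2,-8).
\]
The $G_0$-translates of this projection are infinitely many and mutually orthogonal, so it annihilates $\xi$.
Therefore
\[
m_n-7m_{n+1}+14m_{n+2}-8m_{n+3}=0\quad\text{for all } n\in\bZ.
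\]
The solutions are the linear combinations of $1$, $2^{-n}$ and $4^{-n}$.
As $(m_n)_{n\in\bZ}$ is bounded, it is constant.
The projections $\chi_{t^n\mathfrak{o}^3}$ form an approximate unit of $D_G$ as $n\to\infty$, so the constant is $1$.
This proves (\ref{eq:kazhdan}).

Hence $z=\chi_ez\chi_e$ belongs to $\ca(G,P)$.
It commutes with $D_G$ by (\ref{eq:kazhdan}), and with every $u_g$ because $G_0$ is normal.
So $z$ is central.
The summand $z\ca(G,P)=z(D_G\rtimes G)$ is generated by the single unitary $zu_g$, where $\deg g=1$.
Since $L$ is directed, each $\zeta\in\bT$ defines a character of $D_G\rtimes G$ by $\chi_M\mapsto1$ and $u_h\mapsto\zeta^{\deg h}$.
This character sends $zu_g$ to $\zeta$.
Thus $z\ca(G,P)\simeq C(\bT)$.
\end{proof}

\end{document}
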